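\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{rmk}[dfn]{Remark}

\theoremstyle{plain}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{thm}[dfn]{Theorem}

\newcommand{\motimes}{\otimes_{\max}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\LL}{\mathcal{L}}

\title[A short proof of nuclearity for Fell bundles]
{A short proof of nuclearity for Fell bundles over amenable \'etale groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Takeishi's theorem that the reduced $C^*$-algebra of a Fell bundle
over an amenable \'etale groupoid is nuclear exactly when the fibers over the units are nuclear.
It rests on one inequality: the multiplier of a compactly supported positive definite function
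is dominated, as a completely positive map, by a multiple of the canonical conditional expectation.
\end{abstract}

\maketitle

\section{Introduction}

Fell bundles over \'etale groupoids give a common description of groupoid $C^*$-algebras,
their twisted versions, and crossed products by discrete groups.
In each of these classes, amenability together with nuclear coefficients yields a nuclear algebra.
Takeishi \cite[Theorem 4.1]{T} proved this in general:
for a Fell bundle $E$ over an amenable \'etale locally compact Hausdorff groupoid $G$,
the algebra $C^*_r(E)$ is nuclear if and only if all fibers over $G^{(0)}$ are nuclear.

This note gives a short proof of that theorem (Theorem \ref{main}),
with no saturation, separability or countability assumption.
Let $P$ be the conditional expectation of $C^*_r(E)$ onto the algebra of sections over $G^{(0)}$.
Let $m_h$ be pointwise multiplication by a positive definite function $h\in C_c(G)$ with $|h|\leq 1$.
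If $n$ bisections cover the support of $h$, then
\begin{equation}\label{key}
0\leq m_h\leq nP
\end{equation}
in the completely positive order.
The reason is that the eigenvalues of a scalar matrix are bounded by its largest absolute row sum.
When the range of $P$ is nuclear, $P\motimes\id$ annihilates the kernel of
$C^*_r(E)\motimes A\to C^*_r(E)\otimes_{\min}A$.
By \eqref{key}, so does $m_h\motimes\id$. Letting $h\to1$ shows that the kernel is zero.

For discrete groups the theorem is due to Quigg \cite{Q} and Abadie \cite{A}.
Takeishi's proof constructs and topologizes a tensor product bundle $E\otimes A$,
using a continuity theorem of Kirchberg and Wassermann \cite{KW}.
It then identifies the reduced algebra of this bundle and compares both tensor norms
with the supremum norm on sections supported in a fixed compact set.
Later proofs extend the theorem in other directions and use more machinery.
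For separable saturated bundles, LaLonde \cite{L} passes to groupoid crossed products
by a stabilization theorem, and Kranz \cite{Kr} relies on the disintegration theorem.
Buss and Mart\'inez \cite{BM} develop an absorption principle and tensor products
for Fell bundles over inverse semigroups.
With \eqref{key}, none of these tools is needed, and no bundle other than $E$ appears.

The other ingredients of our argument are known.
The plan of showing that $m_h\motimes\id$ annihilates the kernel is Takeishi's,
following \cite[Theorem 5.6.18]{BO}.
Lemma \ref{schur} is \cite[Lemma 4.2]{T} without compact support,
an extension mentioned there, and Proposition \ref{space} is deduced in \cite{T} from \cite{KW}.
We prove both directly, by standard arguments.
Deriving nuclearity from the faithfulness of an expectation on maximal tensor products
is also a familiar method; see \cite[Proposition 1]{DLRZ} and the appendix of \cite{HNSY}.
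For a discrete group, the scalar inequality behind \eqref{key} is the classical bound
$\|\lambda(h)\|\leq\|h\|_1$.
What we add is the observation that this bound, read as an inequality between multipliers,
replaces the analysis of tensor product bundles.

\section{Preliminaries}

Throughout, $G$ is an \'etale locally compact Hausdorff groupoid, and $G_x=s^{-1}(x)$ for $x\in G^{(0)}$.
Bisections are understood to be open. The unit space $G^{(0)}$ is both open and closed in $G$.

We write $\odot$, $\otimes$ and $\motimes$ for the algebraic, minimal and maximal tensor products.
A $C^*$-algebra $C$ is \emph{nuclear} if $C\motimes A=C\otimes A$ for every $C^*$-algebra $A$.
If $\theta\colon C\to C'$ is completely positive (c.p.), then $\theta\odot\id_A$ extends to
c.p.~maps $\theta\motimes\id$ and $\theta\otimes\id$ between the maximal and between the minimal
tensor products, each of norm at most $\|\theta\|$ \cite[Theorem 3.5.3]{BO}.

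\subsection{Fell bundles}

Let $E$ be a Fell bundle over $G$, as in \cite{K,T}, and let $E^{(0)}$ be its restriction to $G^{(0)}$.
As for any Banach bundle over a locally compact Hausdorff space,
each element of $E$ is a value of a continuous section \cite[Appendix C]{FD}.
The compactly supported continuous sections form a $*$-algebra $C_c(E)$ under
\[
(f*g)(\gamma)=\sum_{\alpha\beta=\gamma}f(\alpha)g(\beta),\qquad f^*(\gamma)=f(\gamma^{-1})^*.
\]
We put
\[
B=C^*_r(E),\qquad D=C_0(E^{(0)})\subset B.
\]
By definition, $B$ is the $C^*$-completion of $C_c(E)$ on which restriction to $G^{(0)}$
extends to a faithful conditional expectation $P$ onto $D$.
If $f\in C_c(E)$ is supported in a bisection, then $f^**f\in D$, and so $\|f\|=\|f\|_\infty$.
By partitions of unity, such sections span $C_c(E)$.

For $x\in G^{(0)}$, the regular representation $\pi_x$ of $B$ acts on the Hilbert $E_x$-module
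$V_x=\bigoplus_{\alpha\in G_x}E_\alpha$ by
\[
(\pi_x(f)\xi)(\alpha)=\sum_{\beta\in G_x}f(\alpha\beta^{-1})\xi(\beta)\qquad(f\in C_c(E)).
\]
It is the GNS representation of the c.p.~map $b\mapsto P(b)(x)$,
and the family $\{\pi_x\}$ is faithful because $P$ is (see \cite{K}).

The letter $F$ will always denote a finite subset of some $G_x$.
Let $\pi_F(b)$ be the compression of $\pi_x(b)$ to $V_F=\bigoplus_{\alpha\in F}E_\alpha$.
It lies in the $C^*$-algebra $\LL(V_F)$ of adjointable operators, and
\[
\pi_F(f)=[f(\alpha\beta^{-1})]_{\alpha,\beta\in F}\qquad(f\in C_c(E)).
\]
Since finitely supported vectors are dense in each $V_x$, these compressions detect norm and positivity.
That is, for $b\in B$ and $[b_{pq}]\in M_N(B)$,
\begin{equation}\label{detect}
\|b\|=\sup_F\|\pi_F(b)\|,\qquad
[b_{pq}]\geq0\iff[\pi_F(b_{pq})]\geq0\ \text{ for all }F.
\end{equation}

\subsection{Amenability}

A function $k\colon G\to\C$ is \emph{positive definite} if the scalar matrix
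\[
k_F=[k(\alpha\beta^{-1})]_{\alpha,\beta\in F}
\]
is positive semidefinite for every $F$.
We use amenability in the same form as \cite{T}; see \cite[Section 5.6]{BO} for equivalent ones.

\begin{dfn}\label{amenable}
The groupoid $G$ is \emph{amenable} if there is a net of positive definite functions $h_i\in C_c(G)$
such that $|h_i|\leq1$ and $h_i\to1$ uniformly on compact sets.
\end{dfn}

\section{Bundles over the Unit Space}

We begin with the passage from the fibers to $D$, which does not involve amenability.

\begin{prop}\label{space}
If all the fibers $E_x$, $x\in G^{(0)}$, are nuclear, then so is $D$.
\end{prop}

\begin{proof}
Let $A$ be a $C^*$-algebra and $\rho$ an irreducible representation of $D\motimes A$.
Write $\rho(d\otimes a)=\sigma(d)\tau(a)$ with commuting nondegenerate representations
$\sigma$ of $D$ and $\tau$ of $A$.
The algebra $C_0(G^{(0)})$ acts nondegenerately on $D$ by central multipliers.
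Its image under the extension of $\sigma$ to $M(D)$ commutes with $\sigma(D)$ and $\tau(A)$,
so it consists of scalars. Hence there is $x\in G^{(0)}$ with
\[
\sigma(\varphi d)=\varphi(x)\sigma(d)\qquad(\varphi\in C_0(G^{(0)}),\ d\in D).
\]
Taking $0\leq\varphi\leq1$ with $\varphi(x)=1$ and support shrinking to $x$,
we get $\|\sigma(d)\|\leq\|d(x)\|$.
Thus $\sigma$ factors through the surjection $\mathrm{ev}_x\colon D\to E_x$.
As $E_x$ is nuclear, every $t\in D\odot A$ satisfies
\[
\|\rho(t)\|\leq\|(\mathrm{ev}_x\odot\id)(t)\|_{\max}
=\|(\mathrm{ev}_x\odot\id)(t)\|_{\min}\leq\|t\|_{\min}.
\]
The supremum over $\rho$ gives $\|t\|_{\max}\leq\|t\|_{\min}$.
\end{proof}

\section{The Main Theorem}

\begin{thm}[Takeishi]\label{main}
For a Fell bundle $E$ over an amenable \'etale locally compact Hausdorff groupoid $G$,
the following are equivalent:
\begin{itemize}
\item[{\rm (i)}] $C^*_r(E)$ is nuclear;
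\item[{\rm (ii)}] $E_x$ is nuclear for all $x\in G^{(0)}$;
\item[{\rm (iii)}] $C_0(E^{(0)})$ is nuclear.
\end{itemize}
\end{thm}

Proposition \ref{space} is (ii) $\Rightarrow$ (iii).
The converse holds, as in \cite{T}, because quotients of nuclear $C^*$-algebras are nuclear
\cite[Section 9.4]{BO}.
If (i) holds and $t\in D\odot A$, then applying $P\motimes\id$ gives
$\|t\|_{D\motimes A}\leq\|t\|_{B\motimes A}=\|t\|_{\min}$, which proves (iii).

The substance of the theorem is (iii) $\Rightarrow$ (i).
We need two lemmas, one for each half of \eqref{key}.
The first is the Schur product theorem.

\begin{lem}\label{schur}
Let $k$ be a bounded continuous positive definite function on $G$.
Then the map $f\mapsto kf$ on $C_c(E)$ extends to a c.p.~map $m_k\colon B\to B$
with $\|m_k\|\leq\|k\|_\infty$.
\end{lem}

\begin{proof}
Given $F$, write $k_F=c^*c$ with a scalar matrix $c=[c_{j\alpha}]_{j,\alpha\in F}$.
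For $j\in F$, let $d_j\in\LL(V_F)$ multiply the summand $E_\alpha$ by $c_{j\alpha}$.
The c.p.~map $\Phi_F(T)=\sum_j d_j^*Td_j$ on $\LL(V_F)$ multiplies the $(\alpha,\beta)$ entry of $T$ by
$\sum_j\overline{c_{j\alpha}}c_{j\beta}=k(\alpha\beta^{-1})$.
Therefore $\|\Phi_F\|=\|\Phi_F(1)\|\leq\|k\|_\infty$ and
\[
\pi_F(kf)=\Phi_F(\pi_F(f))\qquad(f\in C_c(E)).
\]
By \eqref{detect} we have $\|kf\|\leq\|k\|_\infty\|f\|$, so $m_k$ extends to $B$.
By continuity $\pi_F\circ m_k=\Phi_F\circ\pi_F$ for every $F$,
so $m_k$ is c.p.\ by the second part of \eqref{detect}.
\end{proof}

\begin{lem}\label{domination}
Let $h\in C_c(G)$ be positive definite with $|h|\leq1$, and suppose that $n$ bisections cover its support.
Then $nP-m_h\colon B\to B$ is c.p.
\end{lem}

\begin{proof}
Let $\chi$ be the indicator function of $G^{(0)}$.
It is continuous, each $\chi_F$ is the identity matrix, and $m_\chi=P$.
For fixed $\alpha\in F$, the elements $\alpha\beta^{-1}$, $\beta\in F$, are distinct and have the same range,
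so a bisection contains at most one of them.
Each row of $h_F$ thus has at most $n$ nonzero entries, all of modulus at most $1$.
Hence the eigenvalues of the self-adjoint matrix $h_F$ are at most $n$, that is, $h_F\leq n\chi_F$.
So $n\chi-h$ is positive definite, and $nP-m_h=m_{n\chi-h}$ is c.p.\ by Lemma \ref{schur}.
\end{proof}

\begin{proof}[Proof of {\rm (iii)} $\Rightarrow$ {\rm (i)}]
Let $A$ be a $C^*$-algebra and $Q\colon B\motimes A\to B\otimes A$ the quotient map.
The ideal $\ker Q$ is spanned by its positive elements,
so we take $z\geq0$ with $Q(z)=0$ and show that $z=0$.
For a c.p.~map $\theta\colon B\to B$, write $\widetilde{\theta}=\theta\motimes\id$.

Since $D$ is nuclear, we can form the composition
\[
B\motimes A\xrightarrow{\ Q\ }B\otimes A\xrightarrow{\ P\otimes\id\ }
D\otimes A=D\motimes A\longrightarrow B\motimes A.
\]
It agrees with $\widetilde{P}$ on elementary tensors, hence everywhere. Thus $\widetilde{P}(z)=0$.

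Take $(h_i)$ as in Definition \ref{amenable}, and cover the compact support of $h_i$
by finitely many bisections, say $n_i$.
The maps $m_{h_i}$ and $n_iP-m_{h_i}$ are c.p.\ by the two lemmas, so
\[
0\leq\widetilde{m}_{h_i}(z)\leq n_i\widetilde{P}(z)=0.
\]

If $f\in C_c(E)$ is supported in a bisection, then $\|h_if-f\|=\|h_if-f\|_\infty\to0$.
The tensors $f\otimes a$ with such $f$ span a dense subspace of $B\motimes A$,
and the maps $\widetilde{m}_{h_i}$ are contractions, so they converge pointwise to the identity.
Therefore $z=\lim_i\widetilde{m}_{h_i}(z)=0$.
\end{proof}

\begin{rmk}
The equivalence of (i) and (iii) was proved for one algebra $A$ at a time.
So, for amenable $G$ and any fixed $A$, we have $B\motimes A=B\otimes A$
if and only if $D\motimes A=D\otimes A$.
\end{rmk}

\section{Examples and Applications}

\subsection{Crossed products}

Let an amenable discrete group $\Gamma$ act on a $C^*$-algebra $D$, so that $B=D\rtimes_r\Gamma$.
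One can take $h_i(g)=|S_i\cap gS_i|/|S_i|$ for a F{\o}lner net $(S_i)$, and $n_i=|S_iS_i^{-1}|$.
If $\Gamma=\mathbb{Z}$, $D=\C$ and the $S_i$ are intervals, then $B=C(\mathbb{T})$,
the map $m_{h_i}$ is convolution with a Fej\'er kernel, and $P$ is integration over $\mathbb{T}$.
In this case \eqref{key} says that each Fej\'er kernel is nonnegative and bounded.

\subsection{Exactness}

The same inequality applies to minimal tensor products.
For saturated bundles, the next statement is contained in \cite[Corollary B]{GK};
see also \cite[Theorem 3.2]{L}.

\begin{prop}
If $G$ is amenable and $C_0(E^{(0)})$ is exact, then $C^*_r(E)$ is exact.
\end{prop}

\begin{proof}
Let $I$ be a closed ideal of a $C^*$-algebra $A$,
and let $z\geq0$ lie in the kernel of $B\otimes A\to B\otimes(A/I)$.
We must show that $z\in B\otimes I$.
The element $(P\otimes\id)(z)$ lies in the kernel of $D\otimes A\to D\otimes(A/I)$,
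which is $D\otimes I\subset B\otimes I$ by exactness of $D$.
With $h_i$ and $n_i$ as in the proof of Theorem \ref{main},
\[
0\leq(m_{h_i}\otimes\id)(z)\leq n_i(P\otimes\id)(z).
\]
Closed ideals are hereditary, so $(m_{h_i}\otimes\id)(z)\in B\otimes I$.
These elements converge to $z$.
\end{proof}

\end{document}
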